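\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Spectrally Robust Graph Isomorphism on Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give short proofs of the two results of Kolla, Koutis, Madan and Sinop on spectral versions of graph isomorphism.

\smallskip
\noindent\textbf{(a)} Their main theorem says that if two trees of maximum degree $d$ can be aligned so as to be $\kappa$-similar, then a $\kappa^4$-similar alignment can be found in time $n^{O(\kappa^2d)}$. We prove it with a telescoping sum and an orthogonal projection. The same proof gives a $(1+\varepsilon)\kappa$-similar alignment, within the same time bound, for every fixed $\varepsilon>0$.

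\smallskip
\noindent\textbf{(b)} Their second theorem says that \emph{Spectral Graph Dominance} is NP-hard. We replace its case analysis by the inspection of one row of a Gram matrix.
\end{abstract}

\section{Introduction}\label{sec:intro}

To align two networks is to match their vertices so that the networks look as much alike as possible. When they model electrical or diffusive systems, it is natural to measure likeness by their Laplacian quadratic forms. Kolla, Koutis, Madan and Sinop~\cite{KKMS} studied the complexity of alignment in this sense, using the following notions.

\begin{definition}[dominance]
For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. In such inequalities a graph $G$ stands for its Laplacian $L_G$. Thus $G\preceq\gamma H$ means that $x^TL_Gx\le\gamma\,x^TL_Hx$ for all $x$.
\end{definition}

\begin{definition}[$\kappa$-similarity]
Two graphs $G,H$ on the same vertex set are \emph{$\kappa$-similar} if $\beta H\preceq G\preceq\kappa\beta H$ for some $\beta>0$.
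\end{definition}

A bijection $\pi:V(G)\to V(H)$ carries $G$ to a graph $\pi(G)$ on $V(H)$.

\medskip
\noindent\textsc{Spectrally Robust Graph Isomorphism} (SRGI): Find a bijection $\pi$ for which $\pi(G)$ and $H$ are $\kappa$-similar, with $\kappa$ as small as possible.
\medskip

The main theorem of~\cite{KKMS} is part (a) below. As in that theorem, trees are unweighted. Our proof reaches (a) by way of the stronger statement (b).

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be trees on $n\ge2$ vertices, where $G$ has maximum degree $d$, and suppose that some bijection makes them $\kappa$-similar. Without knowing $\kappa$, one can find
\begin{enumerate}
\item[(a)] a bijection that makes them $\kappa^4$-similar, in time $n^{O(\kappa^2d)}$;
\item[(b)] for any given $0<\varepsilon\le1$, a bijection that makes them $(1+\varepsilon)\kappa$-similar, in time $(n/\varepsilon)^{O(\kappa^2d)}$.
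\end{enumerate}
\end{theorem}

The other result of~\cite{KKMS} concerns a single inequality between general graphs.

\medskip
\noindent\textsc{Spectral Graph Dominance} (SGD): Decide whether $\pi(G)\preceq H$ for some bijection $\pi$.

\begin{theorem}[\cite{KKMS}]\label{thm:hard}
SGD is NP-hard.
\end{theorem}

Section~\ref{sec:gd} proves Theorem~\ref{thm:hard} and Section~\ref{sec:trees} proves Theorem~\ref{thm:main}. The two proofs are independent, and the second uses only elementary linear algebra.

\subsection{Related Work}

The only earlier proof of Theorem~\ref{thm:main}(a) that we know is the one in~\cite{KKMS}. It converts the two spectral inequalities into four combinatorial conditions, bounding the dilation and the congestion of each tree in the other. A dynamic program enforces these conditions by tracking the preimages of boundary vertices and boundary cuts, and a sequence of exchange lemmas shows that its partial solutions can be combined. Finally the conditions are converted back into spectral inequalities.

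We keep the starting point of that proof: work upwards in $G$, and record the image of each subtree and of its root. There are few possible images, because few edges of $H$ leave each one. We then check the spectral inequalities directly, by writing each as a sum of local inequalities. This removes both conversions and all the exchange lemmas. An earlier algorithm for the related problem of finding a low-distortion bijection to a bounded-degree tree is due to Kenyon, Rabani and Sinclair~\cite{KRS}.

Splitting a sparse positive semidefinite matrix into local positive semidefinite pieces is a classical idea; see Agler, Helton, McCullough and Rodman~\cite{AHMR} and the survey~\cite{VA}. Lemma~\ref{lem:complete} proves the version we need from scratch. Approximate dynamic programming with matrices on separators as states was used by Mahalanabis and \v{S}tefankovi\v{c}~\cite{MS}, for subset selection in Gaussian fields of bounded treewidth.

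In Section~\ref{sec:gd}, the reduction from Hamiltonicity and the exchange of two cycle edges are both from~\cite{KKMS}. What changes is the analysis, which uses the folklore fact that a positive semidefinite matrix with entries in $\{0,\pm1\}$ has Gram vectors that are pairwise equal, opposite or orthogonal.

\section{Graph Dominance}\label{sec:gd}

\noindent\textbf{Preliminaries.} Graphs are simple and unweighted. The Laplacian $L_G$ is the symmetric matrix with
\[
x^TL_Gx=\sum_{ij\in E(G)}(x_i-x_j)^2 .
\]
Its rows sum to zero. Every positive semidefinite matrix $Q$ can be written as $Z^TZ$. The columns $z_i$ of $Z$ satisfy $Q(i,j)=\langle z_i,z_j\rangle$, and we call them \emph{Gram vectors} of $Q$.

The next statement appears in~\cite{KKMS} for graphs that are also subgraphs of the square grid.

\begin{theorem}\label{thm:ham}
A graph $G$ with $n\ge3$ vertices and maximum degree at most $3$ is Hamiltonian if and only if $C\preceq G$ for some $n$-cycle $C$ on $V(G)$.
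\end{theorem}

\begin{proof}
A Hamiltonian cycle $C$ of $G$ satisfies $C\preceq G$. Conversely, among the $n$-cycles $C\preceq G$ choose one with the most edges in $G$, and suppose that it has an edge $uv$ not in $G$.

Let $z_i$ be Gram vectors of $Q=L_G-L_C$. Off the diagonal, $Q$ is $+1$ on edges of $C$ alone, $-1$ on edges of $G$ alone, and $0$ elsewhere. Also $\|z_i\|^2=\deg_G(i)-2\le1$. So $Q(i,j)=\pm1$ forces $z_i$ to be a unit vector and $z_j=\pm z_i$.

Row $u$ of $Q$ has the entry $+1$ in columns $u$ and $v$. It sums to zero, so it has the entry $-1$ in two columns $s,t$. Thus $z_u=z_v=-z_s=-z_t$. Hence $st$ is an edge of $C$ alone, and $us,ut,vs,vt$ are edges of $G$ alone. Row $u$ has no further nonzero entry, since the corresponding vertex would form a triangle in $C$ with $u,v$ or with $s,t$.

Name $s,t$ so that $C$ visits $u,v,s,t$ in this cyclic order. Replacing $uv,st$ by $us,vt$ gives an $n$-cycle $C'$ with more edges in $G$. For every $x$,
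\begin{align*}
x^TQx=\|Zx\|^2\ \ge\ \langle z_u,Zx\rangle^2&=(x_u+x_v-x_s-x_t)^2\\
&=x^T(L_{C'}-L_C)x+(x_u-x_t)^2+(x_v-x_s)^2 .
\end{align*}
Therefore $C'\preceq G$, contradicting the choice of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Deciding whether a $3$-regular graph is Hamiltonian is NP-complete~\cite{GJT}, and Theorem~\ref{thm:ham} reduces this problem to SGD.
\end{proof}

\section{Spectrally Robust Graph Isomorphism on Trees}\label{sec:trees}

Write $V=V(H)$. For a graph $F$ on $V$ and a set $A\subseteq V$, let $\delta_F(A)$ be the set of edges of $F$ leaving $A$. Let $F[A]$ be the graph on $V$ formed by the edges of $F$ inside $A$. All matrices below are indexed by $V$.

\begin{definition}
For trees $F,F'$ on $V$, the \emph{support} $\sigma(F,F')$ is the least $\gamma$ with $F\preceq\gamma F'$. Their \emph{condition number} is $\sigma(F,F')\,\sigma(F',F)$. They are $\kappa$-similar exactly when it is at most $\kappa$.
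\end{definition}

We use three facts about such trees:
\begin{gather}
(x_i-x_j)^2\le n\,x^TL_Fx\quad\text{for all }x,i,j;\label{eq:path}\\
1\le\sigma(F',F)\le n^2;\label{eq:range}\\
F'\preceq bF\ \text{ implies }\ |\delta_{F'}(A)|\le b\,|\delta_F(A)|\quad\text{for all }A.\label{eq:cut}
\end{gather}
The first is the Cauchy--Schwarz inequality along the path from $i$ to $j$. Summing it over the edges of $F'$ gives the upper bound in~\eqref{eq:range}, and the lower bound holds because $L_F$ and $L_{F'}$ have the same trace. For~\eqref{eq:cut}, evaluate both forms at the indicator vector of $A$.

The core of the algorithm takes a guess for the two supports.

\begin{theorem}\label{thm:test}
Let $G,H$ be trees on $n\ge2$ vertices, where $G$ has maximum degree $d$. Let $m$ be a positive integer, let $a,b\in[1,n^2]$ be multiples of $1/m$, and put $k=\max\{a,b\}$. There is an algorithm that, in time $(mn)^{O(k^2d)}$, either fails or returns a bijection $\pi$ with
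\begin{equation}\label{eq:approx}
\pi(G)\preceq(a+\tfrac1m)H,\qquad H\preceq(b+\tfrac1m)\pi(G).
\end{equation}
It does not fail if some bijection $\pi$ satisfies
\begin{equation}\label{eq:exact}
\pi(G)\preceq aH,\qquad H\preceq b\,\pi(G).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(b) Take $m=\lceil15/\varepsilon\rceil$. Try the at most $m^2n^4$ pairs $(a,b)$ in order of increasing product, and stop at the first success. By~\eqref{eq:range}, rounding the two supports of an optimal bijection up to multiples of $1/m$ gives a successful pair with $ab\le(1+1/m)^2\kappa$. So every pair tried has $k\le ab\le4\kappa$, and the output has condition number at most $(1+1/m)^4\kappa\le(1+\varepsilon)\kappa$.

(a) Apply (b) with $\varepsilon=1/3$. If $\kappa\ge4/3$, then $4\kappa/3\le\kappa^4$ and we are done. Otherwise the output has condition number less than $2$, so $\sigma(H,\pi(G))<2$. By~\eqref{eq:cut}, if we route the edges of $H$ along their paths in $\pi(G)$, then each edge of $\pi(G)$ is used at most once. Both trees have $n-1$ edges, so every path is a single edge. Hence $\pi(G)=H$, and the condition number is $1\le\kappa^4$.
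\end{proof}

\medskip
\noindent\textbf{\large Definitions and Lemmas.} We now prove Theorem~\ref{thm:test}. The idea is to split each inequality in~\eqref{eq:exact} into one piece per vertex of $G$. A piece need not hold by itself, so each vertex may pass a surplus or a deficit, in the form of a matrix, to its parent.

Root $G$ at any vertex $r$, and let $T_v$ consist of $v$ and its descendants. Whenever $v$ is given, the index $c$ ranges over its children. Put $h=1/(mn^5)$.

\begin{definition}[label]
A \emph{label} is a tuple $(p,A,X,Y)$, where $p\in V$, the set $A\subseteq V$ has $|\delta_H(A)|\le k$, and $X,Y$ are symmetric matrices. Each of $X,Y$ has at most $(k+1)^2$ nonzero entries, all of them multiples of $h$ in $[-2n^3,2n^3]$.
\end{definition}

\begin{definition}[valid labeling]
Give each vertex $v$ of $G$ a label $(p_v,A_v,X_v,Y_v)$. Let $S_v$ be the Laplacian of the star with edges $p_vp_c$, and let $N_v=L_{H[A_v]}-\sum_cL_{H[A_c]}$. The labeling is \emph{valid} if $A_r=V$, $X_r=Y_r=0$, and at every vertex $v$:
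\begin{enumerate}
\item[(i)] $A_v$ is the disjoint union of $\{p_v\}$ and the sets $A_c$;
\item[(ii)] $aN_v-S_v+\sum_cX_c-X_v\succeq-n^2hI$;
\item[(iii)] $bS_v-N_v+\sum_cY_c-Y_v\succeq-n^2hI$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
For every valid labeling, $\pi(v)=p_v$ is a bijection satisfying~\eqref{eq:approx}.
\end{lemma}

\begin{proof}
By (i) and induction, $\pi$ maps $T_v$ bijectively onto $A_v$. Since $A_r=V$, it is a bijection. Now sum (ii) over all $v$. The $S_v$ add up to $L_{\pi(G)}$, the $N_v$ telescope to $L_H$, and the $X_v$ cancel. This leaves
\[
aL_H-L_{\pi(G)}\succeq-n^3hI=-\frac{1}{mn^2}I .
\]
Laplacian forms do not change when a constant is added to all coordinates, so it suffices to check~\eqref{eq:approx} on vectors $x$ with a zero coordinate. For these, \eqref{eq:path} gives $\|x\|^2\le n^2\,x^TL_Hx$. Hence $\pi(G)\preceq(a+\frac1m)H$. The other inequality follows from (iii) in the same way.
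\end{proof}

\begin{lemma}\label{lem:complete}
If some bijection $\pi$ satisfies~\eqref{eq:exact}, then a valid labeling exists.
\end{lemma}

\begin{proof}
Put $F=\pi(G)$, $p_v=\pi(v)$ and $A_v=\pi(T_v)$. Then (i) holds and $A_r=V$. Also $|\delta_F(A_v)|\le1$, so $|\delta_H(A_v)|\le k$ by~\eqref{eq:cut}. Let $B_v$ be the set of vertices of $A_v$ that have a neighbor outside $A_v$, in $F$ or in $H$. Then $|B_v|\le k+1$ and $B_r=\emptyset$.

We construct the matrices $X_v$. Let
\[
Q=aL_H-L_F,\qquad Q_v=aL_{H[A_v]}-L_{F[A_v]} .
\]
By~\eqref{eq:exact} we can write $Q=Z^TZ$, with Gram vectors $z_i$. Let $\Pi_v$ be the orthogonal projection onto $U_v=\operatorname{span}\{z_j:j\in A_v\setminus B_v\}$, and set
\[
W_v=Q_v-Z^T\Pi_vZ .
\]
A vertex $i\notin A_v$ has $Q(i,j)=0$ for all $j\in A_v\setminus B_v$, so
\begin{equation}\label{eq:orth}
z_i\perp U_v\qquad\text{for all }i\notin A_v .
\end{equation}

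\emph{Sparsity.} If $i\notin A_v$, then row $i$ is zero in $Q_v$, and by~\eqref{eq:orth} it is zero in $Z^T\Pi_vZ$. If $i\in A_v\setminus B_v$, then all edges at $i$ lie inside $A_v$ and $\Pi_vz_i=z_i$, so row $i$ of both matrices equals row $i$ of $Q$. Hence the symmetric matrix $W_v$ vanishes outside $B_v\times B_v$. In particular $W_r=0$.

\emph{The local inequality.} The spaces $U_c$ lie in $U_v$, because $A_c\setminus B_c\subseteq A_v\setminus B_v$. They are pairwise orthogonal by~\eqref{eq:orth}, because the sets $A_c$ are disjoint. So $\Pi_v\succeq\sum_c\Pi_c$. Since $aN_v-S_v=Q_v-\sum_cQ_c$, we get
\begin{equation}\label{eq:local}
aN_v-S_v+\sum_cW_c-W_v=Z^T\Big(\Pi_v-\sum_c\Pi_c\Big)Z\succeq0 .
\end{equation}

\emph{Rounding.} The entries of $Q$ and $Q_v$ have absolute value at most $an\le n^3$. Consequently $|z_i^T\Pi_vz_j|\le\|z_i\|\,\|z_j\|\le n^3$ as well, and the entries of $W_v$ lie in $[-2n^3,2n^3]$. Obtain $X_v$ by rounding each of them toward zero to a multiple of $h$. Then $X_v$ is allowed in a label, $X_r=0$, and $X_v-W_v$ has operator norm at most $nh$. At most $n$ matrices in~\eqref{eq:local} are rounded, so (ii) holds.

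The same construction with $Q=bL_F-L_H$ and $Q_v=bL_{F[A_v]}-L_{H[A_v]}$ gives matrices $Y_v$ satisfying (iii), with $Y_r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it is enough to find a valid labeling whenever one exists. Since $H$ is connected, $\delta_H(A)$ determines $A$ up to complementation, so a label has at most $2n^k$ choices for $A$. Each nonzero entry of $X$ or $Y$ has $(mn)^{O(1)}$ choices of position and value. Thus the set $\Gamma$ of labels can be listed in time $(mn)^{O(k^2)}$.

Call a label \emph{feasible at $v$} if it extends to a labeling of $T_v$ that satisfies (i)--(iii) throughout $T_v$. The conditions at a vertex involve only its own label and those of its children. So a label is feasible at $v$ exactly when it satisfies (i)--(iii) at $v$ together with some feasible labels of the children. Compute the feasible labels from the leaves upwards by trying all combinations, and store one witness for each. This takes at most $n|\Gamma|^{d+1}$ tests. Each takes polynomial time, since symmetric Gaussian elimination decides whether a rational matrix is positive semidefinite.

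If some label $(p,V,0,0)$ is feasible at $r$, the stored witnesses give a valid labeling. Otherwise none exists, and the algorithm fails. The total time is $(mn)^{O(k^2d)}$.
\end{proof}

\section{Final Remarks}

The matrix $W_v$ is the Schur complement of $Q_v$ onto the boundary $B_v$. The algorithm never computes it, and Lemma~\ref{lem:sound} holds whatever the origin of the matrices $X_v$ and $Y_v$. This is why no exchange argument is needed, and why the rounding errors simply add up.

Our route bypasses the intermediate result of~\cite{KKMS} on bijections with prescribed dilation and congestion, and does not reprove it. It also leaves open whether $d$ can be removed from the exponent. The degree is used only once, when the labels of all the children of a vertex are tried together.

\end{document}
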